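# Rigorous limits on the magnetization and Curie temperature of ferromagnetic semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-wave theory suggests that a semiconductor with $x$ carriers per Mn ion and Fermi energy $\epsilon_F$ can stay magnetized up to $k_BT\sim x^{1/3}\epsilon_F$. We prove that for dilute carriers the magnetization is lost on the much lower scale $x\epsilon_F$. The bound holds for quantum spins and any exchange strength, in the presence of disorder, Coulomb interactions and spin-orbit coupling. In this class of models it is optimal up to constants, and a weak ordered tail can survive far above the spin-wave estimate. For the single-band kinetic-exchange model at low density, we prove that this tail ends below a temperature proportional to $1/[m^*\ln(1/x)]$, however strong the exchange.

---

Ferromagnetism in (III,Mn)V compounds is mediated by carriers that are often much fewer than the magnetic ions [1]. Mean-field theory [2] suggests that heavier carriers or stronger exchange will keep such a material magnetized at any desired temperature. Schliemann, König, Lin and MacDonald [3] argued that collective fluctuations set a limit, which they estimated from non-interacting spin waves. In this Letter we derive limits that involve no approximation. The first improves the density dependence of their estimate by a factor $x^{2/3}$, as far as any fixed fraction of the saturation magnetization is concerned. The second applies to the Curie temperature itself.

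We consider $N_c$ carriers of density $n$ at positions $\vec r_i$, and $N_{\rm Mn}$ quantum spins $\vec S_I$ of length $S$ and density $N$ at fixed positions $\vec R_I$. We write $x=n/N$. The Hamiltonian is

$$H=H_0+U(\vec r_1,\dots,\vec r_{N_c})-h\sum_I S_I^z. \tag{1}$$

Here $H_0$ is a single-band or multiband $\vec k\cdot\vec p$ kinetic energy. Its quadratic part, a matrix $\Gamma(\vec k)$, obeys $\Gamma(\vec k)\le\hbar^2k^2/2m^*$, so that $m^*$ is the lightest mass. The potential $U$ is a Hermitian matrix in the band indices and the Mn spins. Our one physical assumption is that the exchange is carrier mediated and has a range $a$:

*$U$ commutes with $\vec S_I$ whenever all carriers are farther than $a$ from $\vec R_I$.*

Thus $U$ may contain exchange of any sign, size and anisotropy, along with impurity potentials and Coulomb interactions. We take $H$ to be a closed semibounded form on the usual Sobolev space, with Dirichlet or Neumann walls and ${\rm Tr}\,e^{-\beta H}<\infty$ for all $\beta=1/k_BT>0$. If the walls separate the sample into pieces, the carrier number in each piece may be prescribed. The spontaneous magnetization, in units of its saturation value, is

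$$M(T)=\limsup_{h\to0^+}\ \limsup_{N_{\rm Mn}\to\infty}\frac{1}{SN_{\rm Mn}}\sum_I\langle S_I^z\rangle ,$$

and $T_c$ is the supremum of the temperatures at which $M>0$.

Let $\epsilon_F=\hbar^2(6\pi^2n)^{2/3}/2m^*$ be the Fermi energy of a polarized band. The strong-coupling estimate of Ref. [3] and the scale that will replace it are

$$k_BT^{\rm coll}=\frac{2S+1}{12S}\,x^{1/3}\epsilon_F,\qquad k_BT_*=x\,\epsilon_F. \tag{2}$$

Later work refined the first by including realistic bands and disorder, through simulations and random-phase approximations [4]. A temperature of order $T_*$ appears in the theory of magnetic polarons, or ferrons [5]. Pereira, Lopes dos Santos and Castro Neto [6] obtained it for the double-exchange model from a trial state of independent polarons and a percolation criterion. None of these estimates is a proven bound.

On the rigorous side, Loss, Pedrocchi and Leggett [7] excluded order in isotropic models of this type in one and two dimensions, and Roepstorff [8] bounded the magnetization of the three-dimensional Heisenberg model. For superconductors, the stiffness bounds $T_c$ in two dimensions, while several heuristic bounds are known to fail [9]. We know of no earlier proof that $T_*$ limits the magnetization.

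The physical idea comes from ferron theory. Confining a carrier to a ball of radius $\rho$ costs a kinetic energy $\pi^2\hbar^2/2m^*\rho^2$ and releases the entropy of the spins left outside. When $\rho$ is a fraction of the carrier spacing, the cost is of order $\epsilon_F$ and the gain is of order $k_BT/x$. Spin-wave theory misses this process because it expands around a uniform carrier density. In the following paragraphs we turn the comparison into an inequality for the exact Gibbs state.

We begin with spins that no carrier touches. Let $X$ be a set of ions and $\Sigma_X=\sum_{I\in X}S_I^z$. Let $\Psi$ be a real, bounded, symmetric Lipschitz function of the carrier positions which vanishes whenever a carrier is within $a$ of an ion in $X$. Define

$$\lambda^2=\frac{\beta\hbar^2}{2m^*},\qquad G[\Psi]=\lambda^2\Big\langle\sum_i|\nabla_i\Psi|^2\Big\rangle,\qquad \eta^2=\frac{S+1}{3S}.$$

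For a configuration $\sigma$ of the $S_I^z$ in $X$, let $P_\sigma$ be its projector and $p_\sigma=\langle\Psi^2P_\sigma\rangle$. Unless $\Psi=0$, all $p_\sigma$ are positive.

We use the energy-entropy inequality [10]

$$\langle O^\dagger O\rangle\ln\frac{\langle O^\dagger O\rangle}{\langle OO^\dagger\rangle}\le\beta\,{\rm Re}\,\langle O^\dagger[H,O]\rangle , \tag{3}$$

which is the log-sum inequality written in an eigenbasis of $H$. Take $O=\Psi\,|\sigma'\rangle\langle\sigma|$, an operator that preserves the form domain. It commutes with $U$, so the exchange, the disorder and the interactions all drop out. The kinetic term is given by the localization identity [11]

$$\tfrac12[\Psi,[H_0,\Psi]]=\sum_i\Gamma(\nabla_i\Psi)\le\frac{\hbar^2}{2m^*}\sum_i|\nabla_i\Psi|^2 .$$

The Zeeman term contributes $\beta h[\Sigma_X(\sigma)-\Sigma_X(\sigma')]p_\sigma$ to the right side of Eq. (3).

Let $w_\sigma\propto e^{\beta h\Sigma_X(\sigma)}$ be the probabilities for free spins, and set $u_\sigma=p_\sigma/w_\sigma$. Choose $\sigma'$ to give the smallest value $u_0$ of $u_\sigma$. Then $u_0\le\sum_\sigma w_\sigma u_\sigma=\langle\Psi^2\rangle$. Summing Eq. (3) over $\sigma$ gives

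$$\sum_\sigma p_\sigma\ln\frac{u_\sigma}{u_0}\le G[\Psi]. \tag{4}$$

In particular, the relative entropy of $p_\sigma/\langle\Psi^2\rangle$ with respect to $w_\sigma$ is at most $G[\Psi]/\langle\Psi^2\rangle$. By Jensen's inequality, for every $t>0$,

$$t\langle\Psi^2\Sigma_X\rangle\le G[\Psi]+\langle\Psi^2\rangle\ln\sum_\sigma w_\sigma e^{t\Sigma_X(\sigma)} .$$

The product formula for $\sinh$ gives

$$1\le\frac{{\rm tr}\,e^{tS^z}}{2S+1}=\prod_{l\ge1}\frac{1+(2S+1)^2(t/2\pi l)^2}{1+(t/2\pi l)^2}\le e^{\eta^2S^2t^2/2}.$$

We therefore have

$$\langle\Psi^2\Sigma_X\rangle\le\frac{G[\Psi]}{t}+\frac{\eta^2S^2(t+\beta h)^2}{2t}\,|X|\,\langle\Psi^2\rangle . \tag{5}$$

To apply Eq. (5) we locate all the carriers with successively finer resolutions $\rho_1>\dots>\rho_p$. Let $\chi_j$ be the normalized Dirichlet ground state of a ball of radius $\rho_j$, extended by zero. It satisfies $\int|\nabla\chi_j|^2=\pi^2/\rho_j^2$. Given points $\vec y_i^{\,k}\in\mathbb R^3$, with $i\le N_c$ and $k\le j$, define $\Psi_j\ge0$ by

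$$\Psi_j^2=\frac1{N_c!}\sum_{\varpi}\ \prod_{k\le j}\prod_i\chi_k^2(\vec r_{\varpi(i)}-\vec y_i^{\,k}),$$

where $\varpi$ runs over permutations. Integrating $\Psi_j^2$ over the points of level $j$ gives $\Psi_{j-1}^2$, with $\Psi_0=1$. By the Cauchy-Schwarz inequality, $|\nabla_i\Psi_j|^2$ is at most the average over $\varpi$ of $|\nabla_i\prod\chi|^2$. Cross terms between levels integrate to zero, since $\int\chi_k\nabla\chi_k=0$. Hence

$$\int dy\;G[\Psi_j]\le\pi^2\lambda^2N_c\sum_{k\le j}\rho_k^{-2}. \tag{6}$$

Let $Q_0$ be the set of all ions, and let $Q_j$ be the set of ions within $\rho_j+a$ of some $\vec y_i^{\,j}$. The sets

$$X_j=(Q_0\cap\dots\cap Q_{j-1})\setminus Q_j,\qquad j=1,\dots,p,$$

are disjoint, and all remaining ions lie in $Q_p$. Where $\Psi_j\neq0$, no carrier is within $a$ of $X_j$, so Eq. (5) applies to the pair $(\Psi_j,X_j)$. Since $X_j$ does not depend on the levels finer than $j$, inserting $1=\int dy\,\Psi_p^2$ gives

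$$\sum_I\langle S_I^z\rangle\le\sum_{j=1}^p\int dy\,\langle\Psi_j^2\Sigma_{X_j}\rangle+S\max_y|Q_p| .$$

Let $\nu(r)$ be the largest fraction of the ions that $N_c$ balls of radius $r$ can cover, taken as an upper limit for large samples. Put $\nu_0=1$ and $\nu_j=\nu(\rho_j+a)$, so that $X_j$ contains at most a fraction $\nu_{j-1}$ of the ions. We insert Eqs. (5) and (6), take the thermodynamic limit, let $h\to0$, and optimize $t$ separately for each $j$. The result is

$$M(T)\le\nu_p+\pi\eta\lambda\sqrt{2x}\,\sum_{j=1}^p\Big(\nu_{j-1}\sum_{k\le j}\rho_k^{-2}\Big)^{1/2}. \tag{7}$$

The Mn positions enter only through $\nu$. Define the carrier spacing $r_0$ by $4\pi nr_0^3/3=1$, and suppose that

$$\nu(r)\le\gamma\,(r+d)^3/r_0^3 . \tag{8}$$

For ions on a Bravais lattice this holds with $\gamma=1$ and $d$ the circumradius of the Wigner-Seitz cell. For independent random positions and $x\le1$ it holds almost surely with $\gamma=3$ and $d=2[N^{-1}\ln(e/x)]^{1/3}$ [12].

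Choose $\rho_1=r_0/(5\gamma^{1/3})$ and $\rho_{j+1}=\rho_j/4$, stopping at the first $p$ with $\rho_p\le a+d$. Then $\nu_p\le8\gamma(a+d)^3/r_0^3$, and $\nu_j\le8\gamma\rho_j^3/r_0^3$ for $1\le j<p$. Also $\sum_{k\le j}\rho_k^{-2}\le\frac{16}{15}\rho_j^{-2}$. The sum in Eq. (7) is therefore at most

$$\frac1{\rho_1}+\frac{16}{\sqrt{15}}\sqrt{\frac{8\gamma}{r_0^3}}\sum_{j\ge1}\rho_j^{1/2}\le15.5\,\frac{\gamma^{1/3}}{r_0}.$$

Using $\lambda\sqrt x/r_0=(2/9\pi)^{1/3}\sqrt{T_*/T}$, we obtain our main result. *For every Hamiltonian (1) whose ions obey Eq. (8), and at every temperature,*

$$\boxed{\,M(T)\le29\,\eta\,\gamma^{1/3}\sqrt{\frac{T_*}{T}}+8\gamma\Big(\frac{a+d}{r_0}\Big)^3.} \tag{9}$$

The last term is of order $na^3+x$ for a lattice and $na^3+x\ln(e/x)$ for random positions. It vanishes in the dilute limit $(a+d)/r_0\to0$. In that limit any fixed fraction of the magnetization is lost by a fixed multiple of $T_*$, whereas $T^{\rm coll}/T_*\propto x^{-2/3}$ diverges. Thus $M\to0$ at any fixed fraction of $T^{\rm coll}$, even where spin-wave theory predicts near saturation.

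Equation (9) also restricts mean-field theory. When the band splitting $\Delta$ is large compared with $\epsilon_F$, the uniform mean-field solution keeps $M\ge1/2$ up to $k_BT\sim x\Delta$. For dilute carriers this is impossible once $\Delta/\epsilon_F$ exceeds a fixed number.

For moderate $M$ a single resolution gives better constants. Take $S=5/2$, ions on a lattice, $p=1$ and $\rho_1=r_0/2$. In the dilute limit Eq. (7) then gives $M<1/2$ for $T>45\,T_*$. This temperature is below $T^{\rm coll}$ only for $x\lesssim3\times10^{-4}$, so we add a bound suited to larger densities.

Apply Eq. (4) to one ion and use $\ln y\ge1-1/y$. The non-negative numbers $p_\sigma-u_0w_\sigma$ then add up to at most $G[\Psi]$. For $0\le\Psi\le1$ it follows that

$$\langle S_I^z\rangle/S\le\langle1-\Psi^2\rangle+G[\Psi]+\beta hS .$$

Suppose that the ions are at least $2(a+b)$ apart, and take $\Psi=\prod_i\phi(|\vec r_i-\vec R_I|-a)$. Here $\phi(s)=\sinh(s/\lambda)/\sinh(b/\lambda)$ for $0\le s\le b$, with $\phi=0$ below this interval and $\phi=1$ above it. Then

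$$1-\Psi^2+\lambda^2\sum_i|\nabla_i\Psi|^2\le\sum_i(1-\phi^2+\lambda^2\phi'^2).$$

Each term on the right is at most $\coth^2(b/\lambda)$, and it vanishes unless the carrier is within $a+b$ of the ion. Each carrier thus counts for at most one ion, and

$$M(T)\le x\coth^2\frac b\lambda\le x+\frac{x\hbar^2}{2m^*b^2k_BT}. \tag{10}$$

For a simple cubic lattice with $S=5/2$ and $a\to0$, this reads $M\le x+1.32\,T^{\rm coll}/T$. At $x=0.1$, the ratio used for the magnetization curves of Ref. [3], half the magnetization is gone by $3.3\,T^{\rm coll}$.

We next show that neither the scale nor the exponent in Eq. (9) can be improved. Let $L\ge3$ and $P\ge1$ be integers, and let $k$ be a positive perfect cube. *There is a periodic model of the form (1), symmetric under spin reversal at $h=0$, with $\gamma=1$, $x=1/(PkL^3)$ and $(a+d)/r_0\le5/(LP^{1/3})$, for which*

$$M(T)\ge\frac1{4P\sqrt k}\qquad\text{for}\qquad T\le c_S\,kP^{5/3}\,T_* . \tag{11}$$

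*The constant $c_S>0$ depends only on $S$. For $k=1$ the exchange is bilinear and the lower bound improves to $3/(4P)$.*

To construct the model, divide a simple cubic lattice of ions into cubic blocks of side $\ell/L$, each holding $k$ ions. Divide space also into cubic cells of side $\ell$, whose horizontal faces run between blocks and whose vertical faces bisect blocks. In every $P$th horizontal layer of cells, place one spin-1/2 carrier in each cell, with Neumann walls.

Assign to each block the variable $\xi=S^z/S$ if $k=1$, and $\xi={\rm sgn}\sum S_I^z$ if $k>1$. Blocks on the vertical edges of cells, a fraction $L^{-2}\le1/9$, are left uncoupled by setting $\xi=0$. The exchange is

$$U=-g\sum_i2s_i^z\,\xi(\vec r_i),\qquad g=\frac{\hbar^2}{2m^*\ell^2},$$

where $\xi(\vec r)$ belongs to the block containing $\vec r$. Its range is $a=\sqrt3\,\ell/L$.

All the $S_I^z$ are conserved, as is $s_c=2s^z=\pm1$ in each cell $c$. The statistical weight is $\prod_c{\rm tr}\,e^{-\beta H_c}$, with $H_c=-\hbar^2\nabla^2/2m^*-gs_c\xi(\vec r)$. By the Feynman-Kac formula, the kernel of $e^{-H_c/g}$ is within a factor $e$ of the free Neumann kernel. It therefore lies between two positive absolute multiples of $\ell^{-3}$. For $\beta g\ge2$ we can split off one such factor on each side of $e^{-\beta H_c}$. This shows that the carrier density is at least $c_0\ell^{-3}$ throughout the cell, with an absolute $c_0>0$, whenever $|\xi|\le1$. Consequently, for every coupled block $B$ that meets cell $c$,

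$$\frac{\partial\ln{\rm tr}\,e^{-\beta H_c}}{\partial(s_c\xi_B)}\ge K\equiv\frac{c_0\beta g}{2L^3}.$$

A Peierls argument [13] now applies in each occupied layer. Fix $s_c=+1$ on its boundary. A cell with $s_c=-1$ is then enclosed by a circuit of faces with negative cells just inside and positive cells just outside. Reverse all spins inside the circuit, and set $\xi=1$ on the coupled blocks that it bisects. Each such block raises the weight by at least $e^{2K}$, and at least a fraction $1/(2S+3)$ of its states have $\xi=1$. For large $K$, a given circuit of length $l$ therefore has probability at most $[(2S+3)e^{-2K}]^l$. There are at most $l3^l$ such circuits around a cell.

If the cells meeting a coupled block are positive, the conditional probability of $\xi\ne1$ is at most $(2S+3)e^{-K\min(1,1/S)}$. Hence $\langle\xi\rangle\ge0.9$ on all coupled blocks away from the boundary, once $K$ exceeds a constant depending on $S$. Since $k_BT_*=(6\pi^2)^{2/3}g/(kP^{5/3}L^3)$, this is the temperature range in Eq. (11).

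For $k=1$ the polarization of an ion is $\langle\xi\rangle$. For $k>1$ the weight depends only on the sign of the block spin $\Sigma$. Thus $\langle\Sigma\rangle\ge\langle\xi\rangle\langle|\Sigma|\rangle_0$, where the subscript denotes free spins. Hölder's inequality and $\langle\Sigma^4\rangle_0\le3\langle\Sigma^2\rangle_0^2$ give $\langle|\Sigma|\rangle_0\ge S\sqrt k/3$. At least a fraction $8/(9P)$ of all blocks are coupled. Finally, fixing the boundary spins changes $\ln Z$ only by a surface term. By convexity in $h$, the magnetization just obtained is a lower bound on $M(T)$. This proves Eq. (11).

Three choices of the parameters are instructive. For $P=k=1$ and $L\to\infty$, the magnetization stays above $3/4$ up to $c_ST_*$ while $x\to0$, so the scale $T_*$ is optimal. For $P=1$, large $k$ and $L\to\infty$, the power $(T_*/T)^{1/2}$ in Eq. (9) is attained. For $k=1$, fixed $L$ and $P\to\infty$, the Curie temperature stays above a positive constant while $n\to0$ at fixed $N$, $m^*$ and $a$. Hence $T_c/T^{\rm coll}$ is unbounded in the class (1), and a bound on $T_c$ that vanishes with $n$ requires further assumptions.

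For such a bound we return to the kinetic-exchange model of Ref. [3], with a single parabolic band and

$$U=\sum_{i,I}J(\vec r_i-\vec R_I)\,\vec S_I\cdot\vec s_i . \tag{12}$$

Let $J\ge0$ be continuous and vanish for $r\ge a$. The ion positions are arbitrary, except that they are at least $D\ge4a$ apart and at least $D/2$ from the Dirichlet walls. We work at fixed fugacity $z$, with at most $x$ carriers per ion on average. *There are absolute constants $x_0>0$ and $C_*$ such that, for $x\le x_0$ and all $J$ and $S$,*

$$\boxed{\,k_BT_c\le C_*\,\frac{\hbar^2}{m^*D^2\ln(1/x)}.} \tag{13}$$

*Above this temperature, $\sum_I\langle S_I^z\rangle\le129\,\beta hS^2N_{\rm Mn}$ in every finite sample and for every $h>0$.*

Lattice expansions that are uniform in the on-site interaction [14] converge at temperatures above the scale of the hopping. Equation (13) involves the Mn spacing instead of the host lattice constant, and it vanishes with the carrier density. Its proof uses Ginibre's loop representation [15]. The difficulty is that the loop weights grow exponentially with $J$, and we remove it by comparing them with the weight of a carrier bound to one ion.

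Set $\hbar^2/2m^*=D=1$, and let $C$ denote absolute constants. Put $v=(S+1)J/2=\|J\vec S\cdot\vec s\|$ and $V(\vec r)=\sum_Iv(\vec r-\vec R_I)$. Let $B_I$ be the closed ball of radius $1/3$ about $\vec R_I$, and define

$$\theta(t)={\rm tr}_{B_I}\,e^{t(\nabla^2+V)},\qquad q=z\,\theta(\beta).$$

A subscript on a trace indicates Dirichlet conditions on that region. Let $W_t$ be the Wiener measure on closed paths $\omega$ of duration $t$, integrated over the base point and weighted by $e^{\int V}$. Let $A(\omega)$ be the set of ions whose balls the path meets. We claim that for every $I$ and $t>0$,

$$\int_{A(\omega)\ni I}dW_t\;e^{3|A(\omega)|}\le Ce^{Ct}\theta(t). \tag{14}$$

To see this, let $\Omega$ be an open ball of radius $\rho\ge1$. Choose a partition of unity $f_0^2+\sum_If_I^2=1$ with bounded gradients, where $f_I$ is supported inside $B_I$ and equals one within $1/4$ of $\vec R_I$. The localization identity and the min-max principle give

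$$W_t(\omega\subset\Omega)={\rm tr}_\Omega\,e^{t(\nabla^2+V)}\le C\rho^3e^{Ct}\big[\theta(t)+t^{-3/2}\big]\le C\rho^3e^{Ct}\theta(t). \tag{15}$$

The last step holds because $\theta(t)$ is at least the free Dirichlet trace, which exceeds $t^{-3/2}e^{-Ct}/C$.

Let $\mathbb E$ denote the normalized $W_t$-average over paths in $\Omega$. For any step function $\vec b(\tau)$,

$$\mathbb E\,\exp\Big(\int\vec b\cdot d\omega\Big)\le\exp\Big(\int|\vec b|^2d\tau\Big). \tag{16}$$

This is Gaussian domination [16] in imaginary time. Since the path is closed, we may assume that $\vec b$ has zero mean. Shifting the path by $\vec F(\tau)=2\int_0^\tau\vec b$ then produces the factor on the right. What remains is a time-ordered trace in which $V$ and $\Omega$ are translated by $-\vec F(\tau)$. All translates have the same spectrum, so for a stepwise $\vec F$ Hölder's inequality bounds this trace by the unshifted one. Fatou's lemma extends the bound to continuous $\vec F$.

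It follows from Eq. (16) that the probability of displacements of at least $\delta_1,\delta_2,\dots$ across given disjoint time intervals of lengths $s_1,s_2,\dots$ is at most $\prod_i6e^{-\delta_i^2/12s_i}$.

Now follow the path, starting a new step each time it has moved a unit distance from the start of the current step. Let $\mathcal N$ be the number of completed steps. At most $t$ of them last a time $1$ or longer. Every other step is a union of dyadic intervals, with at most two of each length $2^{-l}$, $l\ge1$. One of these must carry a displacement of at least $\delta_l=1/(4l^2)$, since $2\sum_l\delta_l<1$. Summing over families of disjoint dyadic intervals gives, for $\alpha>0$,

$$\mathbb E\,e^{\alpha\mathcal N}\le\exp\Big(\alpha t+6e^\alpha t\sum_{l\ge1}2^le^{-2^l\delta_l^2/12}\Big)\equiv e^{C_\alpha t}.$$

A path with $\mathcal N=j$ that meets $B_I$ stays within $j+3$ of $\vec R_I$. It is covered by $j+1$ unit balls, so $|A|\le C_0(j+1)$ with an absolute $C_0$. By Eq. (15), such paths contribute at most

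$$C(j+3)^3\,e^{3C_0(j+1)-\alpha j}\,e^{(C+C_\alpha)t}\,\theta(t)$$

to the left side of Eq. (14). Taking $\alpha=3C_0+1$ and summing over $j$ proves the claim.

Permutation cycles of all lengths $j$ are collected in the measure $\mu=\sum_{j\ge1}(2z)^jW_{j\beta}/j$. Write $\mu_A$ for the mass of the paths with $A(\omega)=A$. Since $\theta(j\beta)\le\theta(\beta)^j$, Eq. (14) implies

$$\sum_{A\ni I}\mu_Ae^{3|A|}\le\kappa q\quad\text{if }\kappa q\le1,\qquad\kappa=C_1e^{C_1\beta}, \tag{17}$$

with an absolute $C_1\ge1$.

The Feynman-Kac formula gives the grand partition function as $\Xi=({\rm tr}\,e^{\beta hS^z})^{N_{\rm Mn}}\,\Xi_0\,\tilde\Xi$. Here $\Xi_0$ is the partition function of an ideal Fermi gas excluded from all the $B_I$, and

$$\tilde\Xi=\sum_{l\ge0}\frac1{l!}\int_{A(\omega_i)\ne\emptyset}\ \prod_{i=1}^ld\mu(\omega_i)\ \Theta(\omega_1,\dots,\omega_l).$$

The factor $\Theta$ contains the fermion signs, the walls and the time-ordered spin trace. It is divided by the free-spin partition function and by the majorant $2^je^{\int V}$ of each loop. It factorizes over groups of loops that meet disjoint sets of ions. For complex $y=\beta hS$ with $|y|\le1/4$, each ion that is met contributes at most $e^{1/4}/(2-e^{1/4})<e$. Hence $|\Theta|\le\exp|\bigcup_iA(\omega_i)|$.

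Thus $\tilde\Xi$ is the partition function of a gas of disjoint sets $X$ of ions, with activities bounded by

$$|\zeta(X)|\le e^{|X|}\sum_{\mathcal F}\prod_{A\in\mathcal F}\varphi_A,\qquad\varphi_A=e^{\mu_A}-1 .$$

The sum runs over connected families of distinct sets with union $X$.

Suppose that $\kappa q\le1/2$. Then $\sum_{A\ni I}\varphi_Ae^{3|A|}\le1$. The sum of $\prod\varphi_{A'}e^{2|A'|}$ over connected families containing a given $A$ is at most $\varphi_Ae^{3|A|}$. This follows by induction on the size of the family: deleting $A$ leaves connected families that each meet $A$, and together these contribute at most $e^{|A|}$. Therefore

$$\sum_{X\ni I}|\zeta(X)|\,e^{|X|}\le1 .$$

Under this condition the Kotecký-Preiss theorem [17] gives an analytic $\ln\tilde\Xi$ with $|\ln\tilde\Xi|\le N_{\rm Mn}$. This function is even in $y$. By Cauchy's estimate its second derivative is at most $128N_{\rm Mn}$ for $|y|\le1/8$. Adding the free-spin term gives the magnetization bound stated after Eq. (13). For $y>1/8$ that bound is trivial.

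It remains to show that a low density forces $\kappa q\le1/2$. Take real $y\in[0,1/8]$ and suppose that $q>q_0\equiv1/(2\kappa)$. Imposing Dirichlet conditions on the surfaces of the $B_I$ lowers $\Xi$. In each ball we keep only the empty states and the one-carrier states of total spin $S-1/2$, for which $J\vec S\cdot\vec s=-v$. This gives

$$\ln\tilde\Xi(q_0)\ge N_{\rm Mn}\ln(1+q_0/4)\ge N_{\rm Mn}\,q_0/8 .$$

At $q'=q_0/(16\kappa)$, Eq. (17) and the bound on $\Theta$ give $\ln\tilde\Xi(q')\le N_{\rm Mn}q_0/16$. Now $\ln\Xi$ is convex in $\ln z$, its slope is the mean carrier number, and $\Xi_0$ increases with $z$. Consequently

$$x\ge\frac{q_0}{16\ln(16\kappa)}\ge\frac{e^{-2C_1\beta}}{512\,C_1^2}.$$

This is impossible if $x\le x_0\equiv(512C_1^2)^{-2}$ and $\beta<\ln(1/x)/(4C_1)$, which proves Eq. (13).

Several questions remain open. The constants in Eq. (13) are far from practical values, and we have not shown that its logarithm is optimal. The examples behind Eq. (11) use easy-axis exchange and confining walls, and the one that attains the exponent $1/2$ has a saturating coupling. For bilinear exchange our results place the best exponent in Eq. (9) between $1/2$ and $3/5$. Direct Mn-Mn interactions and exchange profiles of unbounded range are not covered.

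In summary, a dilute gas of carriers cannot sustain a sizable magnetization much above $k_BT_*=\epsilon_Fn/N$, whatever the exchange strength, disorder or carrier interactions. For the kinetic-exchange model with well-separated ions and low carrier density, the Curie temperature itself tends to zero as the band mass grows, uniformly in the exchange. This proves, under those conditions, the decrease anticipated in Ref. [3]. Raising either ceiling requires lighter carriers or more of them, and stronger exchange does not raise it.

---

[1] T. Dietl and H. Ohno, Rev. Mod. Phys. **86**, 187 (2014).

[2] T. Dietl, H. Ohno, F. Matsukura, J. Cibert and D. Ferrand, Science **287**, 1019 (2000).

[3] J. Schliemann, J. König, H.-H. Lin and A. H. MacDonald, Appl. Phys. Lett. **78**, 1550 (2001); cond-mat/0010036.

[4] J. König, J. Schliemann, T. Jungwirth and A. H. MacDonald, cond-mat/0111314; G. Bouzerar, T. Ziman and J. Kudrnovský, cond-mat/0405322.

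[5] E. L. Nagaev, Usp. Fiz. Nauk **117**, 437 (1975); M. Yu. Kagan, D. I. Khomskii and M. V. Mostovoy, cond-mat/9804213.

[6] V. M. Pereira, J. M. B. Lopes dos Santos and A. H. Castro Neto, arXiv:0804.3094, Eq. (11).

[7] D. Loss, F. L. Pedrocchi and A. J. Leggett, Phys. Rev. Lett. **107**, 107201 (2011).

[8] G. Roepstorff, Commun. Math. Phys. **53**, 143 (1977).

[9] T. Hazra, N. Verma and M. Randeria, arXiv:1811.12428; J. S. Hofmann, D. Chowdhury, S. A. Kivelson and E. Berg, arXiv:2105.09322.

[10] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); G. L. Sewell, *ibid.* **55**, 53 (1977).

[11] This is the IMS formula; see H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987). Terms linear in $\vec k$ do not contribute to the double commutator.

[12] Let the ions be independent and uniform in a cube, and take a cubic grid of spacing $s$ with $Ns^3=\ln(e/x)\ge1$. The centers of the covering balls may be taken inside the cube. A ball of radius $r$ then lies in a ball of radius $js\le r+2s$, with integer $j\ge1$, centered on one of at most $2N_c/x$ grid points. There are at most $(2e/x)^{N_c}\le e^{2N_cNs^3}$ sets of at most $N_c$ such centers. For each set, the number of covered ions is binomial with mean at most $m_j=\frac{4\pi}{3}j^3N_cNs^3$. By Chernoff's bound it exceeds $3m_j$ with probability at most $e^{-m_j}$. The total failure probability is at most $\sum_je^{-(4j^3-2)N_c}$, which is summable in $N_c$. This gives Eq. (8) with $\gamma=3$ and $d=2s$.

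[13] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936); R. B. Griffiths, Phys. Rev. **136**, A437 (1964).

[14] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).

[15] J. Ginibre, J. Math. Phys. **6**, 238 and 252 (1965).

[16] The method goes back to J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976), and F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[17] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
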